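\documentclass[pra,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{physics}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=magenta]{hyperref}

\newcommand{\mf}[1]{\|#1\|_{*}}

\begin{document}

\begin{abstract}
The quantum Fisher information (QFI) of a separable probe can reveal how many particles a Hamiltonian couples at once. The thresholds proposed for this purpose apply to Ising-like Hamiltonians with prescribed couplings. In this work, we derive thresholds that require no knowledge of the couplings. For every permutationally invariant $K$-local Hamiltonian of $N$ qubits with operator norm $N/2$, commuting or not, we prove that separable states have QFI at most $K^2N+240K^4$. An explicit Hamiltonian reaches $K^2N-K^3(K+1)$, so the optimal threshold is $K^2N+O(K^4)$, uniformly in $K$ and $N$. We then ask how much symmetry the method needs. For translationally invariant two-body Hamiltonians of any range, in any dimension, the QFI of separable states is at most $39N$. In contrast, a translationally invariant three-body Hamiltonian reaches $(N-4)^2$ with a product state for every prime $N\geq5$. Translational invariance is thus enough to witness three-body interactions, but it supports no comparable hierarchy at higher orders.
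\end{abstract}

\title{Asymptotically Tight Tests of Many-body Interactions Through Quantum Fisher Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Interactions that couple three or more particles at once appear in effective descriptions of cold molecules~\cite{Buchler} and in models of quantum memories~\cite{Kitaev}, and they can now be engineered with trapped ions~\cite{Katz}. This makes it important to certify that a device really implements them. General algorithms for testing the locality of a Hamiltonian have been developed in recent years~\cite{Bluhm,Escudero}, and angular harmonics of the dynamical structure factor have been proposed as a certificate~\cite{Paul}. A simpler idea is due to Cie\'sli\'nski \textit{et al.}~\cite{Cieslinski}. One prepares a separable probe, measures its quantum Fisher information (QFI) with respect to the normalised Hamiltonian, and compares this single number with a threshold that depends on the interaction order.

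QFI is the central quantity of quantum metrology~\cite{Toth} and is accessible in experiments~\cite{Hauke}. For collective one-body Hamiltonians of $N$ qubits, separable states give at most $N$~\cite{Pezze2009}. For interacting Hamiltonians, separability bounds have been obtained model by model. Powers of a collective spin component and symmetric Ising couplings were treated at large $N$ in~\cite{Boixo,Bhattacharyya}. The exact bound for $J_z^2$ was found in~\cite{Pezze2016,Imai}. For higher powers, Ref.~\cite{Imai} gives numerical evidence that identical qubits are optimal, and it also reports that they need not be optimal for noncommuting models such as $J_x^2+J_y^2$. Shot-noise limits are known for local Hamiltonians with short-range or rapidly decaying couplings~\cite{Shi}. The thresholds of Ref.~\cite{Cieslinski} concern symmetric Ising-like Hamiltonians with fixed relative couplings, together with a numerical study of the three-qubit XY model. Their ordering with the interaction order was observed numerically, and the extension to arbitrary Hamiltonian classes was left open.

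A test of an unknown Hamiltonian needs a threshold that holds for all couplings simultaneously. Here we find this threshold for permutationally invariant Hamiltonians of every order $K$, up to an additive $O(K^4)$. It equals $K^2N$ to leading order, which extends the shot-noise limit $N$ to all interaction orders. The proof covers noncommuting terms and probes made of different qubit states. We then weaken the assumption to translational invariance and show that a linear bound survives for two-body Hamiltonians, while it fails already for three-body ones. All results are analytical.

\section{Motivating example}
\label{sec:example}

We begin with a Hamiltonian that shows how large a general threshold has to be. Let $J_+=\sum_i|0\rangle\langle1|_i$ and $J_-=J_+^\dagger$, and for $K\leq N$ consider
\begin{equation}
V_K=J_+^K+J_-^K .
\label{eq:twisting}
\end{equation}
Every term of $V_K$ acts on exactly $K$ qubits. For $K=2$ this is two-axis twisting~\cite{Kitagawa}, $V_2=2(J_x^2-J_y^2)$. The eigenvalues of $J_-J_+$ are $j(j+1)-m(m+1)\leq(j+1/2)^2$ with $j\leq N/2$, and hence $\|V_K\|\leq2[(N+1)/2]^K$.

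In the product state $[(|0\rangle+e^{i\varphi}|1\rangle)/\sqrt2]^{\otimes N}$ we have
\begin{equation*}
\langle V_K\rangle=2^{1-K}(N)_K\cos K\varphi ,
\end{equation*}
where $(N)_K=N(N-1)\cdots(N-K+1)$. Shifts of $\varphi$ are generated by $J_z$, whose variance is $N/4$. The uncertainty relation therefore gives $(\Delta V_K)^2\geq(\partial_\varphi\langle V_K\rangle)^2/N$. We take $K\varphi=\pi/2$ and rescale $V_K$ to operator norm $N/2$. The QFI, which for a pure state is four times the variance, then satisfies
\begin{align}
F&\geq K^2N\prod_{j=1}^K\Big(1-\frac{j}{N+1}\Big)^2\nonumber\\
&\geq K^2N-K^3(K+1).
\label{eq:lower}
\end{align}

For $K=2$ this is $4N-24$. The two-body Ising threshold of Ref.~\cite{Cieslinski} is $2N(N-1)/(2N-3)\approx N$, and the threshold $\mathcal B_{1+2}$ given there is lower still. A purely two-body Hamiltonian from outside that family thus exceeds both for all $N\geq9$. If the couplings are unknown, no threshold below~(\ref{eq:lower}) can be valid. We will show that, to leading order, nothing higher is needed.

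\section{Physical model and preliminaries}
\label{sec:model}

For a state $\varrho$ with eigenvalues $p_k$ and eigenvectors $|k\rangle$, the QFI with respect to $H$ is
\begin{equation}
F[\varrho,H]=2\sum_{p_k+p_l>0}\frac{(p_k-p_l)^2}{p_k+p_l}|\langle k|H|l\rangle|^2 .
\end{equation}
It is convex in $\varrho$ and equals $4(\Delta H)^2$ on pure states~\cite{Toth}. Its maximum over separable states is therefore attained on a pure product state.

An operator is $K$-local if it is a sum of terms, each acting on at most $K$ particles. It is permutationally invariant (PI) if it commutes with all permutations of the particles. A PI $K$-local Hamiltonian of qubits may contain any product of $\sigma_x$, $\sigma_y$ and $\sigma_z$ on up to $K$ sites, with a coefficient that depends only on the number of factors of each type. As in Ref.~\cite{Cieslinski}, we fix the energy scale by $\|H\|=N/2$. It is convenient to write $H=(N/2)h$, so that for pure states
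\begin{equation}
F=N^2(\Delta h)^2\leq N^2,\qquad\|h\|=1 .
\label{eq:norm}
\end{equation}
Some symmetry assumption is unavoidable, since the one-body Hamiltonian $(N/2)\sigma_z^1$ already reaches $N^2$ in a product state. We denote by $\mathcal F(N,K)$ the largest QFI over all separable states and all normalised PI $K$-local Hamiltonians.

We will use two classical inequalities~\cite{Borwein}. Bernstein's inequality states that a real or complex trigonometric polynomial $f$ of degree at most $n$ obeys $\sup|f'|\leq n\sup|f|$. Markov's inequality states that a real polynomial $q$ of degree at most $n$ obeys $\max_{[0,1]}|q'|\leq2n^2\max_{[0,1]}|q|$. Related uses of them include bounds on the influences of symmetric functions on the Boolean cube~\cite{Filmus}. The commutator bound with which Appendix~\ref{app:bernstein} starts is a version of the one known for quantum batteries~\cite{Gyhm}.

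\section{Bounds on QFI for arbitrary symmetric Hamiltonians}
\label{sec:bounds}

Our main result is that, for all $1\leq K\leq N$,
\begin{equation}
\boxed{\;K^2N-K^3(K+1)\leq\mathcal F(N,K)\leq K^2N+240K^4\;}
\label{eq:main}
\end{equation}
The lower bound is~(\ref{eq:lower}). With $\epsilon=K^2/N$, the upper bound reads
\begin{equation}
(\Delta h)^2\leq\epsilon+240\epsilon^2 .
\label{eq:goal}
\end{equation}
The right-hand side is at least $1$ for $\epsilon\geq1/16$, so only the range $\epsilon\leq1/16$ requires a proof.

Fix a product state $|\psi\rangle=\bigotimes_i|\psi_i\rangle$ and write $\psi_i=|\psi_i\rangle\langle\psi_i|$. The difficulty is that the $\psi_i$ may all be different. We deal with it by expanding around their average, in the spirit of the Hoeffding decomposition of symmetric statistics~\cite{Hoeffding}. Define
\begin{equation*}
\rho=\frac1N\sum_i\psi_i,\quad\delta_i=\psi_i-\rho,\quad e_i=|\psi_i\rangle\langle\psi_i^\perp| .
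\end{equation*}
The states obtained from $|\psi\rangle$ by flipping the qubits in a set $S$ form an orthonormal basis. If $c_S$ are the components of $h|\psi\rangle$ in this basis, then
\begin{gather}
(\Delta h)^2=\sum_{S\neq\emptyset}|c_S|^2,\label{eq:variance}\\
c_S=\Tr\Big[h\bigotimes_{i\in S}e_i\bigotimes_{i\notin S}(\rho+\delta_i)\Big].\nonumber
\end{gather}

Both $e_i$ and $\delta_i$ are traceless and have their range in the support of $\rho$. For operators $X_1,\dots,X_k$ with these two properties let
\begin{equation*}
T\{X_1\cdots X_k\}=\Tr\big[h\,X_1\otimes\cdots\otimes X_k\otimes\rho^{\otimes(N-k)}\big].
\end{equation*}
This form is symmetric because $h$ is PI. It vanishes for $k>K$ because $h$ is $K$-local, and we also set it to zero for $k>N$. Inside the braces we may therefore treat the $X_j$ as commuting formal variables and extend $T$ linearly to power series in them. In particular,
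\begin{equation}
c_S=T\Big\{\prod_{i\in S}e_i\prod_{i\notin S}(1+\delta_i)\Big\}.
\label{eq:cS}
\end{equation}

The main tool is a multilinear Bernstein inequality, proved in Appendix~\ref{app:bernstein}. For all $1\leq k\leq K\leq N$,
\begin{equation}
|T\{X_1\cdots X_k\}|\leq\frac{2^{k-1}K^k}{(N)_k}\prod_{j=1}^k\|X_j\|_\rho .
\label{eq:bernstein}
\end{equation}
Here $\|X\|_\rho^2=\Tr(X^\dagger\rho^{-1}X)$, with the inverse taken on the support of $\rho$. Setting $w_i=\langle\psi_i|\rho^{-1}|\psi_i\rangle$, we find
\begin{equation}
\|e_i\|_\rho^2=w_i,\quad\|\delta_i\|_\rho^2=w_i-1,\quad\sum_iw_i\leq2N,
\label{eq:weights}
\end{equation}
where the last relation follows from $\sum_iw_i=N\,\mathrm{rank}\,\rho$. The weights are thus bounded on average, even if $\rho$ is almost pure.

The leading contribution to~(\ref{eq:variance}) comes from the mean field $g=\Tr_{2\dots N}[h\,(\openone\otimes\rho^{\otimes(N-1)})]$, for which $T\{X\}=\Tr(gX)$. We subtract a multiple of the identity from $g$ so that $\Tr(\rho g)=0$. For $X=\rho g$, both $T\{X\}$ and $\|X\|_\rho^2$ equal $\Tr(\rho g^2)$. Inequality~(\ref{eq:bernstein}) with $k=1$ then gives $\Tr(\rho g^2)\leq K^2/N^2$. The numbers $t_i=|T\{e_i\}|=|\langle\psi_i^\perp|g|\psi_i\rangle|$ consequently satisfy
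\begin{equation}
\sum_it_i^2\leq\sum_i\Tr(\psi_ig^2)=N\Tr(\rho g^2)\leq\epsilon .
\label{eq:leading}
\end{equation}
They are also small individually. For any qubit state $\tau$, the function $q(s)=\Tr\{h[(1-s)\rho+s\tau]^{\otimes N}\}$ is a polynomial of degree at most $K$, bounded by $1$ on $[0,1]$, with $q'(0)=N\Tr(g\tau)$. Markov's inequality yields
\begin{equation}
t_i\leq\|g\|\leq2\epsilon .
\label{eq:markov}
\end{equation}

It remains to control the rest of~(\ref{eq:cS}). Bounding it term by term is not enough, because the $N$ terms linear in the $\delta_i$ would add up. However, they nearly cancel, since $\sum_i\delta_i=0$. To exploit this at all orders, we multiply the series in~(\ref{eq:cS}) by $\exp(-\sum_i\delta_i)=1$ and obtain
\begin{equation}
c_S=T\Big\{\prod_{i\in S}e_i\,\mathrm e^{-\delta_i}\prod_{i\notin S}(1+\delta_i)\,\mathrm e^{-\delta_i}\Big\}.
\label{eq:resummed}
\end{equation}
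The factors with $i\notin S$ now have no linear term. In Appendix~\ref{app:sum} we apply~(\ref{eq:bernstein}) to each monomial of~(\ref{eq:resummed}) and find, for $\epsilon\leq1/16$,
\begin{equation}
(\Delta h)^2\leq\sum_it_i^2+240\epsilon^2 .
\label{eq:remainder}
\end{equation}
Together with~(\ref{eq:leading}), this proves~(\ref{eq:goal}) and hence~(\ref{eq:main}).

It follows that $\mathcal F(N,K)/(K^2N)\to1$ whenever $K^2/N\to0$. Outside this regime the order of magnitude is still fixed. Indeed, (\ref{eq:norm}) and~(\ref{eq:main}) give $\mathcal F\leq16\min(K^2N,N^2)$. For $N\geq4$, using~(\ref{eq:lower}) at the order $\min(K,\lfloor\sqrt N/2\rfloor)$ gives $\mathcal F\geq\min(K^2N,N^2)/32$. A symmetric Hamiltonian can therefore bring a separable probe to Heisenberg scaling only if its interaction order is at least of order $\sqrt N$, and this order is sufficient.

\section{Testing the interaction order}
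\label{sec:testing}

For a separable state $\varrho$ and any normalised PI Hamiltonian, we arrive at the criterion
\begin{equation}
F[\varrho,H]>K^2N+240K^4\;\Rightarrow\;H\text{ is not $K$-local}.
\label{eq:criterion}
\end{equation}
It resolves every order once the system is large enough. By~(\ref{eq:lower}), the Hamiltonian $V_{K+1}$ violates the threshold of order $K$ for all $N\geq124K^3$.

The test needs only an upper bound on the energy scale. Shifting $H$ by a constant and rescaling it, we can write the bound as
\begin{equation}
F[\varrho,H]\leq\Big(\frac{K^2}{N}+\frac{240K^4}{N^2}\Big)W^2,
\end{equation}
where $W$ is the difference between the extreme eigenvalues of $H$. For $N\geq16K^2$, the proof uses $\|h\|\leq1$ only through $|\Tr(h\tau^{\otimes N})|\leq1$. In that range $W$ may be replaced by the spread of the mean energies $\Tr(H\tau^{\otimes N})$ over pure and mixed qubit states $\tau$, which involves no entangled states.

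For the detection of three-body terms, a direct calculation gives a much smaller correction. In Appendix~\ref{app:two} we show that, for all $N\geq2$,
\begin{equation}
\mathcal F(N,2)\leq4N+\frac{48N^2}{(N-1)^2}.
\label{eq:twobody}
\end{equation}
This is below $N^2$ for $N\geq10$, and $V_3$ violates it for all $N\geq32$.

\subsubsection*{Example}

When the form of the Hamiltonian is known, the same proof gives a finer threshold. Consider any normalised PI $K$-local Hamiltonian built from $\sigma_z$ alone, which includes the family of Ref.~\cite{Cieslinski} with arbitrary couplings. Its mean energy $p(x)=\Tr(h\tau^{\otimes N})$ is a polynomial in $x=\Tr(\tau\sigma_z)$. The mean field is $p'(x)\sigma_z/N$ up to a constant, with $x$ evaluated in $\rho$, so $N\Tr(\rho g^2)=(1-x^2)p'(x)^2/N$. For identical pure qubits all $\delta_i$ vanish, and the single-flip terms in~(\ref{eq:variance}) give exactly this value. Combining this with~(\ref{eq:leading}) and~(\ref{eq:remainder}), for $N\geq16K^2$ we get
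\begin{gather}
fN\leq\max_{\varrho\ \mathrm{sep.}}F[\varrho,H]\leq fN+240K^4,\label{eq:ising}\\
f=\max_{|x|\leq1}(1-x^2)p'(x)^2,\nonumber
\end{gather}
where the lower bound holds for every $N$.

For the pure $k$-body Ising Hamiltonian $H_k$ we have $p(x)=x^k$ and $f_k=k(1-1/k)^{k-1}$, in agreement with the large-$N$ behaviour found in~\cite{Boixo}. For $k\geq2$,
\begin{equation*}
\frac{f_{k+1}}{f_k}=\Big(\frac{k^2}{k^2-1}\Big)^{k-1}\geq1+\frac1{k+1}.
\end{equation*}
Since $f_2=1$, induction gives $f_k\geq(k+1)/3$ and $f_{k+1}-f_k\geq1/3$. The maximal separable QFI of $H_{k+1}$ thus exceeds that of $H_k$ whenever $k\geq2$ and $N>720k^4$. In this range, this proves the ordering observed numerically in~\cite{Cieslinski}.

\section{Extensions}
\label{sec:extensions}

Most lattice models are not PI, so we now assume only translational invariance. Consider a periodic lattice $\mathbb Z_{L_1}\times\cdots\times\mathbb Z_{L_D}$ with one qubit on each of its $N$ sites. Let $H$ be any translationally invariant $2$-local Hamiltonian with $\|H\|=N/2$. Its couplings may have any range, sign and spin structure. In Appendix~\ref{app:two} we prove that every separable state obeys
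\begin{equation}
F[\varrho,H]\leq39N .
\label{eq:lattice}
\end{equation}
More generally, if $H$ is invariant under any group of site permutations that can map each site to any other, then
\begin{equation}
F[\varrho,H]\leq177N .
\label{eq:transitive}
\end{equation}
A violation certifies interactions of at least three bodies. No bound on the total coupling strength at a site is assumed. This matters for frustrated long-range models, where that strength can greatly exceed $\|H\|/N$.

For three-body Hamiltonians the situation changes completely. Let $N\geq5$ be a prime and let $\chi$ be the Legendre symbol modulo $N$, with $\chi(0)=0$. On a ring of $N$ qubits define
\begin{equation}
G=\sum_i\sigma_z^i\Big(\sum_j\chi(j)\,\sigma_z^{i+j}\Big)^2 .
\label{eq:legendre}
\end{equation}
This Hamiltonian is translationally invariant and $3$-local. It adapts an idea from query complexity, where a codeword stored in the input serves as the address of a single variable (see, e.g.,~\cite{Ambainis}).

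For a configuration $z\in\{\pm1\}^N$ the energy is $\sum_iz_iy_i^2$, where $y_i=\sum_j\chi(j)z_{i+j}$. The sum $\sum_j\chi(j)\chi(j+t)$ equals $N-1$ for $t=0$ and $-1$ otherwise. Hence
\begin{equation}
\sum_iy_i^2=N^2-\Big(\sum_iz_i\Big)^2,
\label{eq:parseval}
\end{equation}
and $\|G\|\leq N^2$. Now prepare each qubit $j\neq0$ in the eigenstate with $z_j=\chi(j)$, and qubit $0$ in $(|0\rangle+|1\rangle)/\sqrt2$. In both branches of this product state we have $y_0=N-1$ and $\sum_iz_i=\pm1$. By~(\ref{eq:parseval}), $\sum_{i\neq0}y_i^2=2N-2$. The energies of the two branches therefore differ by at least
\begin{equation*}
2(N-1)^2-2(2N-2)=2(N-1)(N-3).
\end{equation*}
The QFI is the square of the energy difference. After rescaling $G$ to norm $N/2$ we obtain
\begin{equation}
F\geq\frac{(N-1)^2(N-3)^2}{N^2}\geq(N-4)^2 .
\label{eq:heisenberg}
\end{equation}

This violates~(\ref{eq:lattice}) for every prime $N\geq47$, by a factor that grows linearly with $N$. It also limits the method. On these rings, any valid threshold for $K\geq3$ lies between $(N-4)^2$ and $N^2$. The hierarchy~(\ref{eq:main}) therefore has no analogue beyond two bodies under translational invariance alone.

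Finally, the PI bound is not specific to qubits. For particles of dimension $d$ the leading term is unchanged, and
\begin{equation}
F[\varrho,H]\leq K^2N+64\,d^2(d-1)^2K^4 .
\label{eq:qudit}
\end{equation}
The required modifications are listed at the end of Appendix~\ref{app:sum}.

\section{Conclusions}

We studied how well the QFI of a separable probe can certify the interaction order when the couplings are unknown. For PI Hamiltonians the optimal threshold is $K^2N+O(K^4)$, and twisting of order $K$ attains it to this accuracy. For translationally invariant Hamiltonians the threshold is linear in $N$ at $K=2$, and on rings of prime length it jumps to $N^2-O(N)$ at $K=3$. Without any symmetry, no threshold below $N^2$ exists even at $K=1$.

These criteria are sufficient conditions, and weak many-body terms need not violate them. They are also designed for large systems. For a few qubits with known relative couplings, the model-specific bounds of Refs.~\cite{Cieslinski,Imai} remain more useful. We did not optimise the numerical constants. It remains open whether $\mathcal F(N,K)\leq K^2N$ holds with no correction term, and what the best constant in~(\ref{eq:lattice}) is.

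\appendix

\section{Multilinear Bernstein inequality}
\label{app:bernstein}

Here we prove~(\ref{eq:bernstein}). Attach an ancilla of the same dimension to each particle, and let $h$ act trivially on the ancillas. It remains $K$-local when each particle--ancilla pair is counted as one site. With $|\Omega\rangle=\sum_a|aa\rangle$, define
\begin{equation*}
|\phi\rangle=(\rho^{1/2}\otimes\openone)|\Omega\rangle,\quad
|v_j\rangle=(X_j^\dagger\rho^{-1/2}\otimes\openone)|\Omega\rangle .
\end{equation*}
Tracing out the ancilla maps $|\phi\rangle\langle\phi|$ to $\rho$ and $|\phi\rangle\langle v_j|$ to $X_j$. Moreover, $\langle v_j|\phi\rangle=\Tr X_j=0$ and $\|v_j\|=\|X_j\|_\rho$. By homogeneity we may assume $\|v_j\|=1$.

Let $|\Phi\rangle=|\phi\rangle^{\otimes N}$ and $L_j=\sum_{i=1}^N(|\phi\rangle\langle v_j|)_i$. Since $L_j|\Phi\rangle=0$, only one term of the nested commutator below survives:
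\begin{align}
&\langle\Phi|[L_k,\dots,[L_1,h]\dots]|\Phi\rangle=\langle\Phi|L_k\cdots L_1h|\Phi\rangle\nonumber\\
&\qquad=(N)_k\,T\{X_1\cdots X_k\}.
\label{eq:nested}
\end{align}
The last step uses $\langle v_j|\phi\rangle=0$, which forces the $k$ operators to act on distinct sites, together with the symmetry of $h$.

For any operator $A$ let
\begin{equation*}
\mf A=\max_{\|\omega\|=1}\big|\langle\omega|^{\otimes N}A|\omega\rangle^{\otimes N}\big| ,
\end{equation*}
where $|\omega\rangle$ is a state of one site. Then $\mf h=\max_\tau|\Tr(h\tau^{\otimes N})|\leq1$. Take $L$ to be one of the $L_j$ and put $B_\theta=(\mathrm e^{i\theta}L+\mathrm e^{-i\theta}L^\dagger)/2$. This is a sum of identical one-site operators with eigenvalues $\pm1/2$ and $0$.

Let $A$ be $K$-local, not necessarily Hermitian. The expectation value of $\mathrm e^{isB_\theta}A\,\mathrm e^{-isB_\theta}$ in $|\omega\rangle^{\otimes N}$ is a trigonometric polynomial in $s/2$ of degree at most $2K$. It is bounded by $\mf A$, because $\mathrm e^{-isB_\theta}$ maps $|\omega\rangle^{\otimes N}$ to a state of the same form. Bernstein's inequality at $s=0$ gives
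\begin{equation}
\mf{[B_\theta,A]}\leq K\mf A .
\label{eq:commutator}
\end{equation}
As $L=B_0-iB_{\pi/2}$, it follows that $\mf{[L,A]}\leq2K\mf A$.

For the Hermitian operator $h$ the factor $2$ can be dropped. If $z$ is the expectation value of $[L,h]$ in some state, then that of $[B_\theta,h]$ is $i\,\mathrm{Im}(\mathrm e^{i\theta}z)$. Choosing $\theta$ suitably in~(\ref{eq:commutator}) gives $\mf{[L,h]}\leq K$.

Commutators with one-body operators preserve $K$-locality, so these estimates can be iterated. The left-hand side of~(\ref{eq:nested}) is at most $K(2K)^{k-1}$ in modulus, which proves~(\ref{eq:bernstein}).

\section{Summation of the amplitudes}
\label{app:sum}

Here we prove~(\ref{eq:remainder}) for $\epsilon\leq1/16$. For $k\leq K$ we have
\begin{equation*}
\frac{(N)_k}{N^k}\geq1-\frac{k(k-1)}{2N}\geq\frac{31}{32}.
\end{equation*}
With $\lambda=2K/N$ and $\gamma=0.52>16/31$, inequality~(\ref{eq:bernstein}) implies, for every $k\geq1$,
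\begin{equation}
|T\{X_1\cdots X_k\}|\leq\gamma\prod_j\lambda\|X_j\|_\rho .
\label{eq:monomial}
\end{equation}
Put $u_i=\lambda\|e_i\|_\rho$ and $x_i=\lambda\|\delta_i\|_\rho$. From~(\ref{eq:weights}),
\begin{equation}
\sum_iu_i^2\leq8\epsilon,\quad\sum_ix_i^2\leq4\epsilon,\quad x_i\leq2\sqrt\epsilon\leq\frac12 .
\label{eq:sums}
\end{equation}

By~(\ref{eq:monomial}), we can bound the value of $T$ on a power series without constant term as follows. We take the modulus of each coefficient, substitute $u_i$ for $e_i$ and $x_i$ for $\delta_i$, and multiply by $\gamma$. In this way $\mathrm e^{-\delta_i}$ becomes $\mathrm e^{x_i}$, while $(1+\delta_i)\mathrm e^{-\delta_i}$ becomes
\begin{equation*}
1+\sum_{l\geq2}\frac{l-1}{l!}x_i^l\leq1+\frac12x_i^2\,\mathrm e^{x_i}.
\end{equation*}
By~(\ref{eq:sums}), any product of these last factors over distinct sites is at most $\exp(2\sqrt{\mathrm e}\,\epsilon)\leq\mathrm e^\eta$, where $\eta=3.3\epsilon$. Equation~(\ref{eq:resummed}) therefore gives
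\begin{gather}
|c_S|\leq\gamma\,\mathrm e^\eta\prod_{i\in S}u_i\mathrm e^{x_i},\label{eq:cSbound}\\
r_i:=|c_{\{i\}}-T\{e_i\}|\leq\gamma\,u_i(\mathrm e^{x_i+\eta}-1).\label{eq:ribound}
\end{gather}

Consider first the sets with $|S|\geq2$. Let $U=\sum_iu_i^2\mathrm e^{2x_i}$, so that $U\leq8\mathrm e\,\epsilon\leq1.36$. In this range $\mathrm e^U-1-U\leq0.84\,U^2$. The $l$th elementary symmetric polynomial of nonnegative numbers with sum $U$ is at most $U^l/l!$. Hence
\begin{align}
\sum_{|S|\geq2}|c_S|^2&\leq\gamma^2\mathrm e^{2\eta}(\mathrm e^U-1-U)\nonumber\\
&\leq0.271\cdot1.52\cdot0.84\cdot473\,\epsilon^2\leq164\,\epsilon^2 .
\label{eq:part1}
\end{align}

Next consider single flips. Since $x_i+\eta\leq0.71$ and $\mathrm e^y-1\leq1.46\,y$ on $[0,0.71]$, inequality~(\ref{eq:ribound}) gives $r_i\leq0.76\,u_i(x_i+\eta)$. Using $x_i+\eta\leq2.825\sqrt\epsilon$, we find
\begin{equation}
\sum_ir_i^2\leq0.76^2\cdot8\cdot2.825^2\,\epsilon^2\leq37\,\epsilon^2 .
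\label{eq:part2}
\end{equation}
For the cross term we use~(\ref{eq:markov}) in the part containing $x_i$ and~(\ref{eq:leading}) in the part containing $\eta$. The Cauchy--Schwarz inequality gives
\begin{align}
2\sum_it_ir_i&\leq1.52\Big(2\epsilon\sum_iu_ix_i+\eta\sum_it_iu_i\Big)\nonumber\\
&\leq1.52\,(2\sqrt{32}+3.3\sqrt8)\,\epsilon^2\leq32\,\epsilon^2 .
\label{eq:part3}
\end{align}
As $|c_{\{i\}}|\leq t_i+r_i$ and $164+37+32<240$, adding~(\ref{eq:part1})--(\ref{eq:part3}) proves~(\ref{eq:remainder}).

For particles of dimension $d$, Appendix~\ref{app:bernstein} is unchanged and $\sum_iw_i\leq dN$. Each site has $d-1$ states orthogonal to $|\psi_i\rangle$, and each corresponding $e_i$ has $\|e_i\|_\rho^2=w_i$. We read $|c_S|$, $t_i$ and $r_i$ as Euclidean norms over these choices and set $u_i^2=(d-1)\lambda^2w_i$. Then~(\ref{eq:leading}) and~(\ref{eq:markov}) hold as before. All estimates of this appendix hold with $\epsilon$ replaced by $\epsilon'=d(d-1)\epsilon/2$, provided $\epsilon'\leq1/16$. Otherwise $(\Delta h)^2\leq1\leq256\epsilon'^2$. In both cases $(\Delta h)^2\leq\epsilon+256\epsilon'^2$, which is~(\ref{eq:qudit}).

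\section{Two-body Hamiltonians}
\label{app:two}

Any $2$-local Hamiltonian of qubits can be written as
\begin{equation*}
h=a+\sum_ib_i\cdot\vec\sigma_i+\sum_{i<j}\vec\sigma_i\cdot A_{ij}\vec\sigma_j .
\end{equation*}
Setting $A_{ji}=A_{ij}^T$ and $A_{ii}=0$ defines a real symmetric $3N\times3N$ matrix $A$. We collect the $b_i$ and the Bloch vectors $n_i$ of a pure product state into vectors $b,n\in\mathbb R^{3N}$. Let $P_i=\openone-n_in_i^T$, and let $P$ be the block-diagonal projector formed from the $P_i$.

The real and imaginary parts of $\zeta_i=\langle\psi_i^\perp|\vec\sigma|\psi_i\rangle$ form an orthonormal basis of the plane orthogonal to $n_i$. The only nonzero amplitudes in~(\ref{eq:variance}) are $c_{\{i\}}=\zeta_i^T(b+An)_i$ and $c_{\{i,j\}}=\zeta_i^TA_{ij}\zeta_j$. If $M$ is the real $2\times2$ matrix of $P_iA_{ij}P_j$ in these bases, then
\begin{equation*}
|c_{\{i,j\}}|^2=(M_{11}-M_{22})^2+(M_{12}+M_{21})^2\leq2\|M\|_F^2,
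\end{equation*}
where $\|\cdot\|_F$ is the Frobenius norm. Summing over sites and pairs, we obtain
\begin{equation}
(\Delta h)^2\leq|P(b+An)|^2+\|PAP\|_F^2 .
\label{eq:twovar}
\end{equation}

\subsection{Permutational invariance}

In this case $b_i=\beta/N$ and $A_{ij}=2Q/[N(N-1)]$ for $i\neq j$, with $Q$ symmetric. The mean energy of identical qubits with Bloch vector $m$ is $a+\beta\cdot m+m^TQm$. It lies in $[-1,1]$ on the unit ball, and so does its even part $a+m^TQm$. Comparing with $m=0$ gives $\|Q\|\leq2$.

Now let $m=\sum_in_i/N$. Then
\begin{equation*}
(b+An)_i=\frac{\beta+2Qm}{N}-\frac{2Q(n_i-m)}{N(N-1)} .
\end{equation*}
The first term is the Bloch vector of the mean field $g$, and its projection by $P_i$ has length $t_i$. By~(\ref{eq:leading}), which holds for all $N\geq K$, we have $\sum_it_i^2\leq4/N$. Since $\sum_i|n_i-m|^2\leq N$, the triangle inequality gives
\begin{equation*}
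|P(b+An)|\leq\frac2{\sqrt N}\Big(1+\frac2{N-1}\Big).
\end{equation*}
Each of the $N(N-1)$ off-diagonal blocks of $PAP$ has rank at most $2$ and norm at most $4/[N(N-1)]$. Thus $\|PAP\|_F^2\leq32/[N(N-1)]$, and~(\ref{eq:twovar}) yields
\begin{equation*}
F\leq4N+\frac{16N^2}{(N-1)^2}+\frac{32N}{N-1},
\end{equation*}
which implies~(\ref{eq:twobody}).

\subsection{Translational and transitive invariance}

The mean energy of a product state is $E(n)=a+b\cdot n+n^TAn/2$, and it lies in $[-1,1]$. Its odd and even parts give, for any two product configurations $n$ and $n'$,
\begin{equation}
|b\cdot n|\leq1,\qquad n^TAn-n'^TAn'\leq4 .
\label{eq:range}
\end{equation}
By symmetry all $b_i$ are equal, so the first inequality implies $|b|\leq1/\sqrt N$.

Let $\alpha_+$ and $\alpha_-$ be the largest and smallest eigenvalues of $A$. Put $\bar\alpha=(\alpha_++\alpha_-)/2$ and $\nu=N(\alpha_+-\alpha_-)/2$, so that $\|A-\bar\alpha\|=\nu/N$. Since $Pn=0$,
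\begin{equation*}
|P(b+An)|=|P(b+(A-\bar\alpha)n)|\leq\frac{1+\nu}{\sqrt N}.
\end{equation*}
The matrix $PAP$ is traceless and $P$ has rank $2N$, so
\begin{equation*}
\|PAP\|_F^2\leq\|P(A-\bar\alpha)P\|_F^2\leq\frac{2\nu^2}{N}.
\end{equation*}
Inserting these estimates into~(\ref{eq:twovar}) gives
\begin{equation}
F\leq\big[(1+\nu)^2+2\nu^2\big]N .
\label{eq:nu}
\end{equation}

To bound $\nu$, we round eigenvectors of $A$ to spin configurations. This step follows the rounding in Rietz's proof of Grothendieck's inequality~\cite{Rietz}, and the observation of Conlon and Zhao that transitive symmetry ties the spectrum of a matrix to its cut norm~\cite{Conlon}.

Let $\Pi$ project onto an eigenspace of $A$. Suppose that $\xi$ is a random real vector in this eigenspace with two properties. First, $\mathbb E|\xi_i|^2=v>0$ is the same for all sites. Second, each Cartesian component $\xi_{i,l}$ obeys $(\mathbb E|\xi_{i,l}|)^2=\kappa\,\mathbb E\,\xi_{i,l}^2$ for a constant $\kappa$. Convexity of the Euclidean norm gives
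\begin{equation*}
\mathbb E|\xi_i|\geq\Big[\sum_l(\mathbb E|\xi_{i,l}|)^2\Big]^{1/2}=\sqrt{\kappa v}.
\end{equation*}
Take $n_i=\xi_i/|\xi_i|$, or any unit vector if $\xi_i=0$. Then $\mathbb E(\Pi n\cdot\xi)=\sum_i\mathbb E|\xi_i|\geq N\sqrt{\kappa v}$, while $\mathbb E|\xi|^2=Nv$. By the Cauchy--Schwarz inequality, $\mathbb E|\Pi n|^2\geq\kappa N$. Some product configuration therefore has $|\Pi n|^2\geq\kappa N$.

Applying this to the eigenspaces of $\alpha_+$ and $\alpha_-$, we obtain configurations with
\begin{equation*}
n^TAn\geq\alpha_-N+2\kappa\nu,\qquad n'^TAn'\leq\alpha_+N-2\kappa\nu .
\end{equation*}
For $\kappa>1/2$, inequality~(\ref{eq:range}) now gives
\begin{equation}
\nu\leq\frac2{2\kappa-1}.
\end{equation}

It remains to construct $\xi$. On a periodic lattice, every eigenvalue of $A$ has a complex eigenvector of the form $\mathrm e^{iq\cdot R_i}z$, where $R_i$ is the position of site $i$ and $z\in\mathbb C^3$. Since $A$ is real, we can take $\xi_i=\mathrm{Re}(\mathrm e^{i\theta}\mathrm e^{iq\cdot R_i}z)$ with $\theta$ uniform on $[0,2\pi)$. This gives $\kappa=(2/\pi)^2/(1/2)=8/\pi^2$ and $\nu\leq3.22$. Then~(\ref{eq:nu}) yields~(\ref{eq:lattice}).

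For a general transitive symmetry, let $\xi$ be a standard Gaussian vector in the eigenspace. Its covariance is $\Pi$, which commutes with the symmetry, so $\mathbb E|\xi_i|^2=\Tr\Pi_{ii}$ does not depend on $i$. Now $\kappa=2/\pi$ and $\nu\leq7.32$, and~(\ref{eq:nu}) yields~(\ref{eq:transitive}).

\end{document}
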